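\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\T{\mathbb T}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{{\rm ul}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Zakharov system with non localized data]
{Global well-posedness for the one dimensional Zakharov system with non localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zakharov system on the line is shown to be globally well-posed for smooth bounded initial data of arbitrary size, with no decay, periodicity or other condition at infinity (e.g.\ quasi-periodic data, or steps between two different wave trains). The solutions grow at most exponentially in time.
\end{abstract}
\maketitle

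\section{Introduction}
This paper is concerned with the Cauchy problem for the Zakharov system
\begin{equation}\label{Z}
iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},
\end{equation}
where $(t,x)\in\R\times\R$, $u$ is complex valued and $n$ is real valued. The initial data
\begin{equation}\label{data}
(u,n,n_t)(0,\cdot)=(u_0,n_0,n_1)
\end{equation}
are bounded, but nothing is assumed about their behavior as $|x|\to\infty$. A typical example is
\begin{equation}\label{example}
u_0(x)=A\cos x+B\cos(\sqrt2\,x),\qquad n_0=n_1=0,
\end{equation}
with arbitrary amplitudes $A,B$. One may also think of a plane wave with a small perturbation spread over the whole line, or of two different periodic patterns glued at the origin.

System \eqref{Z} was derived in \cite{Za} for the envelope $u$ of the electric field and the ion density fluctuation $n$ in a plasma. It is the basic model of Langmuir turbulence, where the states of interest fill the whole space with a positive density $|u|^2$ (see \cite{Ro}). The interaction is focusing, so that such states break up into peaks, and in dimension two solutions may blow up in finite time \cite{GM}. In dimension one, collapse is excluded by the conservation of the mass $\int|u|^2$ and of the energy, provided these are finite. For the data \eqref{example} they are infinite. Since the Schr\"odinger equation has no finite speed of propagation, the question is whether an unlimited amount of mass or energy can arrive from infinity in finite time.

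For localized data, global smooth solutions of \eqref{Z} go back to Sulem and Sulem \cite{SS}, see also \cite{OT,GTV}. Colliander, Holmer and Tzirakis \cite{CHT} reached $u_0\in L^2(\R)$. Periodic data were treated by Bourgain \cite{Bo}. In dimension two, Luong \cite{Lu} solved the problem locally in time on the background of a line soliton. We know of no global result covering \eqref{example}, even for small nonzero $A$ and $B$.

The analogous question for the cubic Schr\"odinger equation was studied by Dodson, Soffer and Spencer \cite{DSS}, and Zhao \cite{Zh} gave a local theory with bounded data for a large class of scalar dispersive equations. Global solutions of the cubic equation with general non decaying data were obtained very recently by Kotani, Wang, Xu and Zhang \cite{KWXZ} for both signs, and by Klaus \cite{Kl} in the defocusing case at lower regularity. Both works rely on the Zakharov--Shabat spectral problem. No such structure is available for \eqref{Z}.

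Our starting point is instead the work of Molinet, Saut and Tzvetkov \cite{MST} on localized perturbations of a non localized solution of the KP-I equation. Their main idea is to add to a conservation law some terms depending on the non localized background, so that the corrected functional satisfies a Gronwall inequality. They combine it with a Strichartz estimate on short time intervals, originating in \cite{BGT,KT,Ke}, which controls $u_x$ in $L^1_tL^\infty_x$. We show that this scheme can handle data which are not a localized perturbation of any known solution.

For an integer $k\geq0$, let $H^k_\ul$ be the uniformly local Sobolev space, with norm
$$
\|f\|_{H^k_\ul}=\sum_{j=0}^k\ \sup_{y\in\R}\|\p_x^jf\|_{L^2(y,y+1)} .
$$
It contains $W^{k,\infty}(\R)$, and for $k\geq1$ it is an algebra contained in $W^{k-1,\infty}(\R)$. We set
$$
X^k=H^{k+2}_\ul\times H^k_\ul\times H^{k-1}_\ul,\qquad
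Y^k=H^{k+1}_\ul\times H^k_\ul\times H^{k-1}_\ul .
$$

\begin{Theorem}\label{thm1}
Let $k\geq2$ be an integer and $(u_0,n_0,n_1)\in X^k$. Then \eqref{Z}--\eqref{data} has a global solution such that, for every $T>0$,
$$
(u,n,n_t)\in L^\infty([-T,T];Y^k).
$$
It is unique among the continuous solutions for which $u,u_x,u_{xx},n,n_x$ are bounded on every strip $[-T,T]\times\R$. It satisfies
\begin{equation}\label{growth}
\|(u,n,n_t)(t)\|_{Y^2}\leq Ce^{C|t|},\qquad t\in\R,
\end{equation}
where $C$ depends only on the norm of the data in $X^2$. Finally, on each bounded subset of $X^2$, the map $(u_0,n_0,n_1)\mapsto(u,n)$ is H\"older continuous from $L^\infty(\R)$ to $L^\infty([-T,T]\times\R)$.
\end{Theorem}

In particular, if all derivatives of the data are bounded, the solution is smooth and all its derivatives are bounded on every strip. Some loss between $X^k$ and $Y^k$ is natural, since the free Schr\"odinger group is not bounded on $H^k_\ul$. We do not claim that the regularity assumptions or the rate in \eqref{growth} are optimal.

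Let us describe the proof. We write $n=\psi+\nu$, where $\psi$ is the free wave with data $(n_0,n_1)$, and we average the energy over windows of a large length $R$. This average is not coercive. A window contains a mass of order $R$, and a peak of mass $m$ can have energy of order $-m^3$. It can therefore release waves of frequency $R$, which cross the window in unit time, and nothing is gained by taking $R$ large. The remedy is to add to the energy a multiple of the average of $\Theta^2$, where
$$
\p_x\Theta=|u_0|^2-|u|^2 .
$$
This term compares the density with its non localized initial value. Building a peak of mass $m$ out of a bounded density forces $\int\Theta^2\gtrsim m^3$, which is just what is needed. The corrected energy is coercive, and it grows at most exponentially as long as the quadratic mean of $u_t$ over the windows stays below $R$. A second correction, by the momentum density, removes the worst term from the wave equation. Together with short time Strichartz estimates, it allows us to bound the mean of $u_t$ by a power of $R$ smaller than one.

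Several other ingredients have precedents. Balancing the energy in a window against the speed of what may enter it goes back to Fritz and Dobrushin \cite{FD} for particle systems, and large windows are also used in \cite{Kl} and, for uniqueness, in \cite{CKV}. Windows of length proportional to the frequency are taken from \cite{Zh}. Lemma~\ref{coer} is close in spirit to the interpolation inequalities of \cite{CO}. Differentiating the Schr\"odinger equation in time to avoid a loss of derivatives is due to Ozawa and Tsutsumi \cite{OT}. Our second correction is a physical space version of the normal forms used in \cite{ET,GN}.

Section~2 collects the norms and identities we need. The corrected energy is studied in Section~3, and Section~4 contains two linear estimates. They are combined in Section~5 into a global bound, which is extended to higher derivatives in Section~6. Theorem~\ref{thm1} is deduced in Section~7. Section~8 gives applications to almost periodic data and to localized perturbations.

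\section{Averaged norms and local identities}
The system is invariant under $(u,n)(t)\mapsto(\bar u,n)(-t)$, so we only consider $t\geq0$. For $R\geq1$ and $y\in\R$ we set
$$
\chi_{R,y}(x)=\frac1\pi\,\frac{R}{(x-y)^2+R^2},\qquad
\|f\|_R=\sup_{y\in\R}\Big(\int_\R\chi_{R,y}|f|^2\Big)^{1/2}.
$$
Note that $\int\chi_{R,y}=1$ and $|\p_x\chi_{R,y}|\leq R^{-1}\chi_{R,y}$. The norm $\|\cdot\|_R$ is translation invariant and $\|f\|_R\leq\|f\|_{L^\infty}$.

\begin{lemma}\label{norms}
The norm $\|f\|_R$ is equivalent to $\sup_yR^{-1/2}\|f\|_{L^2(y-R,y+R)}$, uniformly in $R$. Moreover, for $1\leq R\leq R'$,
\begin{align}
&\|f\|_{R'}\leq\|f\|_R\leq (R'/R)^{1/2}\|f\|_{R'},\label{N1}\\
&\|g*f\|_R\leq\|g\|_{L^1}\|f\|_R,\label{N2}\\
&\|f_x\|_R\leq2\|f\|_R^{1/2}\|f_{xx}\|_R^{1/2},\label{N3}\\
&\|f\|_{L^\infty}^2\leq CR\,\|f\|_R\big(\|f\|_R+\|f_x\|_R\big).\label{N4}
\end{align}
\end{lemma}
\begin{proof}
The equivalence is obtained by cutting $\R$ into intervals of length $R$. By the semigroup property of the Poisson kernel, $\chi_{R',y}$ is an average of translates of $\chi_{R,y}$. Also $\chi_{R,y}\leq(R'/R)\chi_{R',y}$. This gives \eqref{N1}. Minkowski's inequality gives \eqref{N2}. By Taylor's formula, $\|f_x\|_R\leq 2h^{-1}\|f\|_R+\frac h2\|f_{xx}\|_R$ for every $h>0$, whence \eqref{N3}. Finally \eqref{N4} follows from the inequality
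\begin{equation}\label{sob}
\|f\|_{L^\infty(I)}^2\leq\|f\|_{L^2(I)}^2+2\|f\|_{L^2(I)}\|f_x\|_{L^2(I)},
\end{equation}
valid on every interval $I$ of length one.
\end{proof}

The operator $S_\lambda=(1-\lambda^{-2}\p_x^2)^{-1}$ is the convolution with $\frac\lambda2e^{-\lambda|x|}$. Hence, for all $\lambda>0$ and $R\geq1$,
\begin{equation}\label{S}
\|S_\lambda f\|_R\leq\|f\|_R,\quad
\|\p_xS_\lambda f\|_R\leq\lambda\|f\|_R,\quad
\|\p_x^2S_\lambda f\|_R\leq2\lambda^2\|f\|_R .
\end{equation}

We say that a solution is \emph{of class $\mathcal C_T$} if it is continuous on $[0,T]\times\R$ and $u,u_x,u_{xx},n,n_x$ are bounded there. Then $u_t$ is bounded, and $u_x$ is continuous by interpolation. We write
$$
\rho=|u|^2,\qquad J=2\Im(\bar uu_x).
$$
By d'Alembert's formula, the wave equation together with its initial conditions is equivalent to
\begin{equation}\label{dal}
n=\psi+\nu_++\nu_-,\qquad
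\nu_\pm(t,x)=\mp\frac12\int_0^t\rho_x\big(s,x\mp(t-s)\big)\,ds,
\end{equation}
where
$$
\psi(t,x)=\frac12\big(n_0(x+t)+n_0(x-t)\big)+\frac12\int_{x-t}^{x+t}n_1 .
$$
The functions $\nu=\nu_++\nu_-$ and $v=\nu_+-\nu_-$ vanish at $t=0$ and satisfy
\begin{equation}\label{nuv}
\nu_t+v_x=0,\qquad v_t+\nu_x=-\rho_x .
\end{equation}

The equation for $\p_x^2\nu_\pm$ has the source term $\mp\frac12\rho_{xxx}$, which contains three derivatives of $u$. The next lemma shows how to cancel it.

\begin{lemma}\label{ident}
Let $(u,n)$ be a solution of class $\mathcal C_T$ and put $\zeta_\pm=\p_x^2\nu_\pm\pm\frac12J$. Then, in the sense of distributions, $\rho_t+J_x=0$ and
\begin{equation}\label{zeta}
(\p_t\pm\p_x)\zeta_\pm=Z_\pm:=\frac12J_x\mp\big(2\p_x|u_x|^2+\rho\,n_x\big).
\end{equation}
\end{lemma}
\begin{proof}
Since $u_t=iu_{xx}-inu$, we have $\rho_t=-2\Im(\bar uu_{xx})=-J_x$. The identity
$$
J_t=4\Im(\bar u_tu_x)+2\p_x\Im(\bar uu_t)
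$$
holds for smooth functions, and for Lipschitz functions by mollification. The equation gives
$$
4\Im(\bar u_tu_x)=-2\p_x|u_x|^2+2n\rho_x,\qquad
2\Im(\bar uu_t)=\rho_{xx}-2|u_x|^2-2n\rho .
$$
Thus $J_t=\rho_{xxx}-4\p_x|u_x|^2-2\rho n_x$. Combining this with $(\p_t\pm\p_x)\nu_\pm=\mp\frac12\rho_x$, we get \eqref{zeta}.
\end{proof}

The solutions of Theorem~\ref{thm1} will be limits of localized ones, provided by the following classical result \cite{SS,OT,GTV}. We write $H^\infty=\bigcap_kH^k(\R)$.

\begin{prop}\label{classical}
If $u_0,n_0,n_1\in C_0^\infty(\R)$ and $\int n_1=0$, then \eqref{Z}--\eqref{data} has a global solution with $u,n\in C^\infty(\R;H^\infty)$.
\end{prop}

We call these solutions \emph{regular}. In Sections 3 and 5 we fix $T\geq1$ and a regular solution whose data have norm at most $M$ in $X^2$. There, $C$ denotes constants depending only on $M$, the notation $A\lesssim B$ means $A\leq Ce^{CT}B$, and ``$R$ large'' means $R\geq Ce^{CT}$ for a suitable $C$. From the formula for $\psi$, on $[0,T]$,
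\begin{equation}\label{psi}
\|\psi\|_{L^\infty}\leq CT,\qquad
\|\psi_t\|_{L^\infty}+\|\psi_x\|_{L^\infty}+\|\psi_{xx}\|_1+\|\psi_{tx}\|_1\leq C .
\end{equation}

\section{A priori estimates using a corrected energy}
In this section we bound the energy per unit length under the assumption
\begin{equation}\label{boot}
\|u_t(t)\|_R\leq R,\qquad 0\leq t\leq T',
\end{equation}
for some $T'\leq T$.

\begin{prop}\label{energy}
If $R$ is large and \eqref{boot} holds, then on $[0,T']$,
\begin{equation}\label{E1}
\|u\|_R+\|u_x\|_R+\|\nu_+\|_R+\|\nu_-\|_R\lesssim1,\qquad
\|u\|_{L^\infty}\lesssim R^{1/3}.
\end{equation}
\end{prop}
\begin{proof}
Let $\rho_0=|u_0|^2$, $b=1+\|\rho_0\|_{L^\infty}$, and let
$$
\Theta(t,x)=\int_0^tJ(s,x)\,ds
$$
be the mass which has crossed the point $x$. By Lemma~\ref{ident},
\begin{equation}\label{theta}
\rho=\rho_0-\Theta_x .
\end{equation}
The following lemma replaces the Gagliardo--Nirenberg inequality.

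\begin{lemma}\label{coer}
At every time,
\begin{equation}\label{supT}
\|\Theta\|_{L^\infty}\leq C\big(R^{1/3}\|\Theta\|_R^{2/3}+\|\Theta\|_R\big).
\end{equation}
If $\|\Theta\|_{L^\infty}\leq R$, then with $\chi=\chi_{R,y}$,
\begin{gather}
\int\chi\rho\leq b,\qquad \int\chi\,\Theta^2\rho\leq b\int\chi\,\Theta^2,\label{c1}\\
\int\chi\rho^2\leq b^2+\frac12\int\chi|u_x|^2+2b\int\chi\,\Theta^2 .\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
Let $h=|\Theta(x_0)|$. Since $\rho\geq0$, \eqref{theta} gives $\Theta_x\leq b$. Therefore $|\Theta|\geq h/2$ on an interval of length $\ell=\min(h/2b,R)$ with endpoint $x_0$. This interval lies to the left of $x_0$ if $\Theta(x_0)>0$ and to the right otherwise. On it, $\chi_{R,x_0}\geq(2\pi R)^{-1}$. Hence $h^2\ell\leq8\pi R\|\Theta\|_R^2$, which implies \eqref{supT}.

Assume now $\|\Theta\|_{L^\infty}\leq R$, so that $|\chi_x\Theta|\leq\chi$. We use \eqref{theta} and integrate by parts:
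$$
\int\chi\rho=\int\chi\rho_0+\int\chi_x\Theta,\qquad
\int\chi\,\Theta^2\rho=\int\chi\,\Theta^2\rho_0+\frac13\int\chi_x\Theta^3 .
$$
As $\rho_0\leq b-1$, we obtain \eqref{c1}. In the same way,
\begin{align*}
\int\chi\rho^2&=\int\chi\rho\rho_0+\int\chi_x\Theta\rho+\int\chi\,\Theta\rho_x\\
&\leq b\int\chi\rho+2\Big(\int\chi\,\Theta^2\rho\Big)^{1/2}\Big(\int\chi|u_x|^2\Big)^{1/2},
\end{align*}
and \eqref{c2} follows from \eqref{c1}.
\end{proof}

We continue the proof of Proposition~\ref{energy}. Consider the energy density
$$
e=|u_x|^2+n\rho+\frac12(\nu^2+v^2).
$$
The Schr\"odinger equation gives $\p_t|u_x|^2=2\p_x\Re(u_x\bar u_t)-n\rho_t$, and \eqref{nuv} gives $\frac12\p_t(\nu^2+v^2)=-\p_x(v(\nu+\rho))-\nu_t\rho$. Hence
\begin{equation}\label{flux}
e_t=\p_x\big(2\Re(u_x\bar u_t)-v(\nu+\rho)\big)+\psi_t\rho .
\end{equation}
Let $\Psi$ be the supremum of $|\psi|$ on $[0,T]\times\R$. For fixed $y$ and $\chi=\chi_{R,y}$, we define the corrected energy
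$$
F(t)=\int\chi\,\big(e+3b\,\Theta^2\big)+b^2+b\Psi+1 .
$$
Let $[0,T'']$ be the largest subinterval of $[0,T']$ on which $\|\Theta\|_{L^\infty}\leq R$. Recall that $\Theta(0)=0$. On this interval we use $n\rho\geq-\Psi\rho-\frac14\nu^2-\rho^2$ and Lemma~\ref{coer} to find
\begin{equation}\label{Flow}
F\geq1+\frac12\int\chi|u_x|^2+\frac14\int\chi(\nu^2+v^2)+b\int\chi\,\Theta^2 .
\end{equation}
In particular $\int\chi\rho^2\leq CF$ by \eqref{c2}. From \eqref{flux}, \eqref{boot} and \eqref{psi},
$$
\frac d{dt}\int\chi e\leq\frac1R\int\chi\big(2|u_x||u_t|+|v|(|\nu|+\rho)\big)+C\int\chi\rho\leq CF .
$$
For the correction, $|J|\leq2\rho^{1/2}|u_x|$ and \eqref{c1} yield
$$
\frac d{dt}\int\chi\,\Theta^2=2\int\chi\,\Theta J\leq4\Big(b\int\chi\,\Theta^2\Big)^{1/2}\Big(\int\chi|u_x|^2\Big)^{1/2}\leq CF .
$$
Since $F(0)\leq CT$, Gronwall's lemma gives $F\lesssim1$ on $[0,T'']$, uniformly in $y$. By \eqref{Flow} and \eqref{supT},
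$$
\|\Theta\|_{L^\infty}\lesssim R^{1/3}.
$$
For $R$ large this implies $\|\Theta\|_{L^\infty}\leq R/2$. Thus $T''=T'$ by continuity, and the first bound in \eqref{E1} follows from \eqref{Flow} and \eqref{c1}.

Finally, let $I$ be an interval of length one. By \eqref{theta}, $\|u\|_{L^2(I)}^2\leq b+2\|\Theta\|_{L^\infty}\lesssim R^{1/3}$, while $\|u_x\|_{L^2(I)}\lesssim R^{1/2}$. Inequality \eqref{sob} then gives $\|u\|_{L^\infty}^2\lesssim R^{2/3}$.
\end{proof}

\section{Dispersive estimates}
We need two facts about the linear Schr\"odinger equation. In this section the constants are absolute. The first fact is a short time Strichartz bound of the type used in \cite{BGT,KT,Ke,MST}.

\begin{lemma}\label{strich}
Let $T\geq1$, $T'\leq T$, and let $g\in C^1([0,T'];H^\infty)$ solve $ig_t+g_{xx}=h$. Then for every $\Gamma\geq1$,
$$
\|g\|_{L^1_{T'}L^\infty_x}\leq CT\,\Gamma^{1/4}\big(\|g\|_{L^\infty_{T'}L^2_x}+\Gamma^{-1}\|h\|_{L^\infty_{T'}L^2_x}\big).
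$$
\end{lemma}
\begin{proof}
Recall the Strichartz inequality $\|e^{it\p_x^2}\phi\|_{L^4_tL^\infty_x}\leq C\|\phi\|_{L^2}$, see \cite{Ca}. Split $[0,T']$ into at most $2T\Gamma$ intervals $I$ of length at most $\Gamma^{-1}$. On each of them, H\"older's inequality and Duhamel's formula give
$$
\|g\|_{L^1_IL^\infty_x}\leq\Gamma^{-3/4}\|g\|_{L^4_IL^\infty_x}
\leq C\,\Gamma^{-3/4}\big(\|g\|_{L^\infty_IL^2_x}+\Gamma^{-1}\|h\|_{L^\infty_IL^2_x}\big).
$$
It remains to sum over the intervals.
\end{proof}

The second fact is an estimate in the averaged norms. It loses one derivative, but its constant is uniform over potentials as large as $R^2/2$.

\begin{prop}\label{linear}
Let $R\geq1$ and let $V\in C^1([0,T'];H^\infty)$ be real valued, with $|V|\leq R^2/2$ and $|V_t|\leq R^2/2$. If $w\in C^1([0,T'];H^\infty)$ solves
$$
iw_t+w_{xx}=Vw+f,
$$
then for $t\in[0,T']$,
\begin{equation}\label{lin}
\|S_Rw(t)\|_R+R^{-1}\|\p_xS_Rw(t)\|_R\leq Ce^{9t}\Big(\|w(0)\|_R+\int_0^t\|f(s)\|_R\,ds\Big).
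\end{equation}
\end{prop}
\begin{proof}
Let $H=-\p_x^2+V(t)$. For $\lambda\geq R$ put
$$
Q_\lambda=(1+\lambda^{-2}H)^{-1}=S_\lambda(1+\lambda^{-2}VS_\lambda)^{-1}.
$$
This operator preserves $H^\infty$. By \eqref{S} and a Neumann series, for every $\ell\geq1$,
\begin{equation}\label{Q}
\|Q_\lambda g\|_\ell\leq2\|g\|_\ell,\qquad\|\p_xQ_\lambda g\|_\ell\leq2\lambda\|g\|_\ell .
\end{equation}
We measure $z_\lambda=Q_\lambda w$ on windows of length $\lambda$, and set
$$
A(t)=\sup_{\lambda\geq R}\|z_\lambda\|_\lambda,\qquad
B(t)=\sup_{\lambda\geq R}\lambda^{-1}\|\p_xz_\lambda\|_\lambda .
$$
Both are at most $2\|w(t)\|_{L^\infty}$, hence finite. The resolvent identity reads
$$
z_\lambda=\tfrac14z_{2\lambda}+\tfrac34Q_\lambda z_{2\lambda}.
$$
We differentiate it in $x$ and use \eqref{Q} and $\|\cdot\|_\lambda\leq\sqrt2\,\|\cdot\|_{2\lambda}$. This gives $B\leq\frac{\sqrt2}2B+\frac{3\sqrt2}2A$, so that
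\begin{equation}\label{BA}
B\leq8A .
\end{equation}
Next, $Q_\lambda$ commutes with $H$ and $\p_tQ_\lambda=-\lambda^{-2}Q_\lambda V_tQ_\lambda$. Therefore
$$
i\p_tz_\lambda=Hz_\lambda+r_\lambda,\qquad r_\lambda=Q_\lambda f-i\lambda^{-2}Q_\lambda(V_tz_\lambda).
$$
By \eqref{Q} and \eqref{N1}, $\|r_\lambda\|_\lambda\leq2\|f\|_R+A$. Since $V$ is real, an integration by parts and \eqref{BA} yield
$$
\frac d{dt}\int\chi_{\lambda,y}|z_\lambda|^2\leq\frac2\lambda\|z_\lambda\|_\lambda\|\p_xz_\lambda\|_\lambda+2\|z_\lambda\|_\lambda\|r_\lambda\|_\lambda
\leq18A^2+4A\|f\|_R .
$$
We integrate in time, take the supremum over $y$ and $\lambda$, and apply Gronwall's lemma. As $A(0)\leq2\|w(0)\|_R$, the result is
$$
A(t)\leq2e^{9t}\Big(\|w(0)\|_R+\int_0^t\|f(s)\|_R\,ds\Big).
$$
Now \eqref{lin} follows from \eqref{BA}, \eqref{S} and $S_Rw=z_R+R^{-2}S_R(Vz_R)$.
\end{proof}

\section{A first global bound}
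We now remove the assumption \eqref{boot}.

\begin{prop}\label{global}
A regular solution whose data have norm at most $M$ in $X^2$ satisfies
$$
\sup_{0\leq t\leq T}\|(u,n,n_t)(t)\|_{Y^2}\leq Ce^{CT},
$$
where $C$ depends only on $M$.
\end{prop}
\begin{proof}
Let $R\geq T$ be large, and let $T'\leq T$ be maximal such that \eqref{boot} holds. We have $T'>0$ because $\|u_t(0)\|_R\leq C$. All the estimates below are on $[0,T']$. By Proposition~\ref{energy}, \eqref{psi} and $u_{xx}=nu-iu_t$,
\begin{equation}\label{E2}
\|n\|_R\lesssim1,\qquad\|nu\|_R\lesssim R^{1/3},\qquad\|u_{xx}\|_R\lesssim R .
\end{equation}
Let
$$
W=1+\sup_{[0,T']}\big(\|\p_x^2\nu_+\|_R+\|\p_x^2\nu_-\|_R\big),
$$
which is finite. Recall that $n_t=\psi_t-\p_x(\nu_+-\nu_-)$. From \eqref{E1}, \eqref{psi}, \eqref{N3} and \eqref{N4} we get
\begin{equation}\label{nW}
\begin{gathered}
\|n_x\|_R+\|n_t\|_R\lesssim W^{1/2},\\
\|n\|_{L^\infty}\lesssim R^{1/2}W^{1/4},\qquad\|n_t\|_{L^\infty}\lesssim R^{1/2}W^{3/4}.
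\end{gathered}
\end{equation}
Sobolev inequalities alone would lead to $W\lesssim R^2$, which is not enough to conclude. Lemma~\ref{strich} gives a smaller power.

\begin{lemma}\label{wave}
We have $W\lesssim R^{13/7}$.
\end{lemma}
\begin{proof}
Fix $y$ and let $I=[y-R,y+R]$, $I'=[y-2R,y+2R]$. Take $\varphi(x)=\varphi_0((x-y)/R)$, where $\varphi_0\in C_0^\infty(\R)$ equals one on $[-2,2]$. The function $g=\varphi u_x$ solves
$$
ig_t+g_{xx}=h:=\varphi(n_xu+nu_x)+2\varphi_xu_{xx}+\varphi_{xx}u_x .
$$
Let $\Gamma=R^{1/2}W^{1/2}$. By \eqref{E1}, \eqref{E2} and \eqref{nW}, $\|g\|_{L^2}\lesssim R^{1/2}$ and
$$
\|h\|_{L^2}\lesssim R^{1/2}\big(R^{1/3}W^{1/2}+R^{1/2}W^{1/4}+1\big)\lesssim R^{1/2}\Gamma .
$$
Lemma~\ref{strich} then yields
\begin{equation}\label{ux}
\int_0^{T'}\|u_x(t)\|_{L^\infty(I')}\,dt\lesssim R^{1/2}\Gamma^{1/4}=R^{5/8}W^{1/8}.
\end{equation}
We integrate \eqref{zeta} along characteristics. Since $T\leq R$,
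$$
\|\zeta_\pm(t)\|_{L^2(I)}\leq\frac12\|J(0)\|_{L^2(I')}+\int_0^{T'}\|Z_\pm(s)\|_{L^2(I')}\,ds .
$$
In $Z_\pm$ we have $\|J_x\|_R\leq2\|u\|_{L^\infty}\|u_{xx}\|_R\lesssim R^{4/3}$ and $\|\rho n_x\|_R\lesssim R^{2/3}W^{1/2}$. For the remaining term, \eqref{ux} and \eqref{E2} give
$$
R^{-1/2}\int_0^{T'}\|u_xu_{xx}\|_{L^2(I')}\,ds\lesssim R^{13/8}W^{1/8}.
$$
Moreover $\|J\|_R\lesssim R^{1/3}$. Taking the supremum over $y$ and $t$, we arrive at
$$
W\lesssim R^{4/3}+R^{2/3}W^{1/2}+R^{13/8}W^{1/8},
$$
which implies the claim.
\end{proof}

We go back to Proposition~\ref{global}. By \eqref{nW} and Lemma~\ref{wave},
\begin{equation}\label{nsup}
\|n\|_{L^\infty}\lesssim R^{27/28},\qquad\|n_t\|_{L^\infty}\lesssim R^{53/28}.
\end{equation}
For $R$ large, both norms are at most $R^2/2$. The function $w=u_{tt}$ solves
\begin{equation}\label{w}
iw_t+w_{xx}=nw+f,\qquad f=2n_tu_t+n_{tt}u .
\end{equation}
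By \eqref{boot} and \eqref{nsup}, $\|n_tu_t\|_R\lesssim R^{81/28}$. Next, \eqref{N4} gives $\|u_x\|_{L^\infty}\lesssim R$, so that
$$
\|\rho_{xx}\|_R\leq2\|u\|_{L^\infty}\|u_{xx}\|_R+2\|u_x\|_{L^\infty}\|u_x\|_R\lesssim R^{4/3}.
$$
Since $n_{tt}=n_{xx}+\rho_{xx}$, we get $\|n_{tt}u\|_R\lesssim R^{13/7+1/3}$. Altogether $\|f\|_R\lesssim R^{81/28}$.

Differentiating the Schr\"odinger equation once in time gives
\begin{equation}\label{utxx}
u_{txx}=-iw+nu_t+n_tu .
\end{equation}
At $t=0$, the function $u_t=i(\p_x^2u_0-n_0u_0)$ has norm at most $C$ in $H^2_\ul$. Hence $\|w(0)\|_R\leq C$, and Proposition~\ref{linear} implies
\begin{equation}\label{wb}
\|S_Rw\|_R+R^{-1}\|\p_xS_Rw\|_R\lesssim R^{81/28}.
\end{equation}

We interpolate between this bound and \eqref{E1}. Let $\mu=R^{27/28}$ and write
\begin{equation}\label{split}
u_t=S_\mu u_t-\mu^{-2}S_\mu u_{txx}.
\end{equation}
For the first term, \eqref{S}, \eqref{E1} and \eqref{E2} give
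$$
\|S_\mu u_t\|_R\leq\|\p_xS_\mu u_x\|_R+\|nu\|_R\lesssim\mu .
$$
For the second one, note that $S_\mu=\theta S_R+(1-\theta)S_\mu S_R$ with $\theta=\mu^2/R^2\leq1$. Therefore $\|S_\mu w\|_R\leq\|S_Rw\|_R$. In addition, $\|nu_t+n_tu\|_R\lesssim R^2$ by \eqref{nsup} and \eqref{nW}. Using \eqref{utxx} and \eqref{wb}, we conclude that
$$
\|u_t\|_R\lesssim\mu+\mu^{-2}R^{81/28}=2R^{27/28}.
$$
We now fix $R=Ce^{CT}$ with $C$ so large that all the previous conditions hold and the last bound implies $\|u_t\|_R\leq R/2$. By continuity, $T'=T$.

With this choice every power of $R$ is $\lesssim1$, and by \eqref{N1} we may pass from $\|\cdot\|_R$ to $\|\cdot\|_1$. Thus $u$ and $n$ are bounded in $H^2_\ul$, and $n_t$ in $H^1_\ul$, by $Ce^{CT}$. Differentiating in $x$ the identity \eqref{split} with $\mu$ replaced by $R$, and using \eqref{S}, \eqref{utxx} and \eqref{wb}, we also get $\|u_{tx}\|_1\lesssim1$. Since $u_{xxx}=(nu)_x-iu_{tx}$, the proof is finished.
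\end{proof}

\section{Propagation of higher regularity}
\begin{prop}\label{higher}
Let $k\geq2$. For a regular solution, the norm of $(u,n,n_t)$ in $L^\infty([0,T];Y^k)$ is bounded in terms of $k$, $T$ and the norm of the data in $X^k$.
\end{prop}
\begin{proof}
The case $k=2$ is Proposition~\ref{global}. Assume the result for some $k\geq2$. Below, constants depend only on $k$, $T$ and the norm of the data in $X^{k+1}$.

By the induction hypothesis, $u_t$ and the right-hand side $Z_\pm$ of \eqref{zeta} are bounded in $H^{k-1}_\ul$. The same is then true of $\zeta_\pm$, so that $\nu_\pm$ are bounded in $H^{k+1}_\ul$. Consequently $(n,n_t,n_{tt})$ is bounded in $H^{k+1}_\ul\times H^k_\ul\times H^{k-1}_\ul$, and the function $f$ in \eqref{w} is bounded in $H^{k-1}_\ul$.

Fix $R$ such that $|n|,|n_t|\leq R^2/2$ on $[0,T]\times\R$. The function $\p_x^{k-1}w$ solves \eqref{w} with $f$ replaced by
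$$
\p_x^{k-1}f+\sum_{j=1}^{k-1}\binom{k-1}{j}\p_x^jn\;\p_x^{k-1-j}w .
$$
The $\|\cdot\|_R$ norm of this expression is at most $C(1+\|w\|_{H^{k-2}_\ul})$. By \eqref{utxx}, $w(0)$ is bounded in $H^{k-1}_\ul$. Proposition~\ref{linear} therefore gives
$$
\|\p_x^kS_Rw(t)\|_R\leq C+C\int_0^t\|w(s)\|_{H^{k-2}_\ul}\,ds .
$$
By \eqref{utxx} and \eqref{S}, $S_Rw$ is bounded in $H^{k-1}_\ul$. Since $w=S_Rw-R^{-2}\p_x^2S_Rw$, it follows that
$$
\|w(t)\|_{H^{k-2}_\ul}\leq C+C\int_0^t\|w(s)\|_{H^{k-2}_\ul}\,ds .
$$
Thus $w$ is bounded in $H^{k-2}_\ul$ by Gronwall's lemma. Then $u_t$ is bounded in $H^k_\ul$ by \eqref{utxx}, and $u$ is bounded in $H^{k+2}_\ul$ by the equation. This is the result for $k+1$.
\end{proof}

\section{End of the proof of Theorem~\ref{thm1}}
\subsection{Uniqueness and continuity of the flow map}
Both properties follow from one estimate. Given two solutions $(u,n)$ and $(\tilde u,\tilde n)$, we denote by $\delta q=q-\tilde q$ the difference of any pair of corresponding quantities.

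\begin{lemma}\label{diff}
Let $(u,n)$ and $(\tilde u,\tilde n)$ be solutions of class $\mathcal C_T$, and assume that
$$
\ep=\|\delta u_0\|_{L^\infty}+\|\delta n_0\|_{L^\infty}+\|\delta n_1\|_{L^\infty}\leq1 .
$$
Then $|\delta u|+|\delta n|\leq C\ep^{1/4}$ on $[0,T]\times\R$, where $C$ depends only on $T$ and on the bounds in the definition of $\mathcal C_T$.
\end{lemma}
\begin{proof}
Let $U=\delta u$, $N=\delta n$, and let $R\geq1$ be arbitrary. We have $iU_t+U_{xx}=nU+N\tilde u$. We multiply by $\chi_{R,y}\bar U$, take the imaginary part and integrate. Since $U_x$ is bounded, we obtain
\begin{equation}\label{U}
\|U(t)\|_R\leq\ep+C\int_0^t\big(R^{-1}\|U_x\|_R+\|N\|_R\big)
\leq\ep+\frac CR+C\int_0^t\|N\|_R .
\end{equation}
To estimate $N$, put $S=S_1$. If $a\in W^{1,\infty}$, then writing $ag_x=(ag)_x-a_xg$ and using \eqref{S}, we see that
$$
\|S(ag_x)\|_R+\|\p_xS(ag_x)\|_R\leq C\|a\|_{W^{1,\infty}}\|g\|_R .
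$$
We apply this to the terms containing $U_x$ or $N_x$ in
\begin{gather*}
\delta J=2\Im\big(\bar Uu_x+\bar{\tilde u}\,U_x\big),\qquad
\delta|u_x|^2=\Re\big((u_x+\tilde u_x)\bar U_x\big),\\
\delta(\rho n_x)=n_x\,\delta\rho+\tilde\rho\,N_x .
\end{gather*}
As $|\delta\rho|\leq C|U|$, this gives
$$
\|S\delta J\|_R+\|\p_xS\delta\rho\|_R\leq C\|U\|_R,\qquad
\|S\delta Z_\pm\|_R\leq C\big(\|U\|_R+\|N\|_R\big).
$$
The identity $1=S-\p_x^2S$ and the definition of $\zeta_\pm$ show that
$$
\delta\nu_\pm=S\delta\nu_\pm-S\delta\zeta_\pm\pm\tfrac12S\delta J .
$$
We estimate the first term by \eqref{dal}. The function $S\delta\zeta_\pm$ is continuous and equals $\pm\frac12S\delta J(0)$ at $t=0$, and we estimate it by integrating \eqref{zeta} along characteristics. Since $|\delta\psi|\leq C\ep$, we find
$$
\|N(t)\|_R\leq C\ep+C\|U(t)\|_R+C\int_0^t\big(\|U\|_R+\|N\|_R\big).
$$
Together with \eqref{U} and Gronwall's lemma, this yields
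$$
\|U(t)\|_R+\|N(t)\|_R\leq C(\ep+R^{-1}),
$$
with $C$ independent of $R$. By \eqref{N1}, $\|U\|_1+\|N\|_1\leq C(R^{1/2}\ep+R^{-1/2})$. We take $R=1/\ep$, or let $R\to\infty$ if $\ep=0$, to get $\|U\|_1+\|N\|_1\leq C\ep^{1/2}$. As $U_x$ and $N_x$ are bounded, \eqref{N4} with $R=1$ concludes the proof.
\end{proof}

\subsection{Existence}
Let $(u_0,n_0,n_1)\in X^k$. We mollify the data at scale $1/j$ and multiply them by $\varphi_0(x/j)$, where $\varphi_0\in C_0^\infty(-2,2)$ equals one on $[-1,1]$. From the third component we then subtract its translate by $10j$, so that its integral vanishes. The resulting data satisfy the assumptions of Proposition~\ref{classical} and converge locally uniformly to $(u_0,n_0,n_1)$. Their norms in $X^2$ and $X^k$ are at most a fixed multiple of those of $(u_0,n_0,n_1)$.

Let $(u^j,n^j)$ be the corresponding regular solutions. By Propositions~\ref{global} and~\ref{higher}, they satisfy \eqref{growth} and are bounded in $L^\infty([0,T];Y^k)$ for every $T$, uniformly in $j$. In particular $u^j$ and $n^j$ are uniformly bounded and uniformly Lipschitz on each strip, and $u^j_{xx}$ is uniformly bounded there. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,\infty)\times\R$ to a limit $(u,n)$. By interpolation, $u_x^j\to u_x$ locally uniformly as well.

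We can therefore pass to the limit in the Schr\"odinger equation, in the sense of distributions, and in \eqref{dal}. Hence $(u,n)$ solves \eqref{Z}--\eqref{data}. The bounds in $Y^k$ and \eqref{growth} are preserved by weak lower semicontinuity. Since $H^3_\ul\subset W^{2,\infty}$ and $H^2_\ul\subset W^{1,\infty}$, the solution is of class $\mathcal C_T$ for every $T$, with bounds depending only on $T$ and the $X^2$ norm of the data. Lemma~\ref{diff} now gives the uniqueness and the H\"older continuity, and Theorem~\ref{thm1} is proved. \qed

\section{Almost periodic data and localized perturbations}
We finally show that the flow preserves several kinds of behavior at infinity. The last statement below says that every solution given by Theorem~\ref{thm1} can serve as a background for localized perturbations, as the traveling waves do in \cite{MST}.

\begin{Theorem}
Let $(u,n)$ be the solution with data $(u_0,n_0,n_1)\in X^2$.
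\begin{enumerate}
\item If $u_0,n_0,n_1$ are almost periodic in the sense of Bohr, then so are $u(t)$ and $n(t)$ for every $t\in\R$.
\item If the data are of the form $\Phi_0(\omega x)$ with $\omega\in\R^d$ and $\Phi_0\in C^4(\T^d)$, then $(u,n)(t,x)=\Phi(t,\omega x)$ for a continuous function $\Phi$ on $\R\times\T^d$.
\item If $(\tilde u,\tilde n)$ is the solution with other data in $X^2$, and
$$
\ep_2=\|\delta u_0\|_{L^2}+\|\delta n_0\|_{L^2}+\|\delta n_1\|_{L^2}<\infty,
$$
then $\|\delta u(t)\|_{L^2}+\|\delta n(t)\|_{L^2}\leq C\ep_2$ for $|t|\leq T$. Here $C$ depends only on $T$ and the $X^2$ norms of the two sets of data.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) For $0<\ep\leq1/3$, the common $\ep$-almost periods of $u_0,n_0,n_1$ form a relatively dense set. We apply Lemma~\ref{diff} to the solution and its translates. It shows that each of these numbers is a $C\ep^{1/4}$-almost period of $u(t)$ and $n(t)$ for $|t|\leq T$.

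(2) For $\theta\in\T^d$, let $(u^\theta,n^\theta)$ be the solution with data $\Phi_0(\theta+\omega x)$. These data form a bounded subset of $X^2$. By Lemma~\ref{diff}, the function $\Phi(t,\theta)=(u^\theta,n^\theta)(t,0)$ is continuous. By uniqueness and translation invariance, $(u^\theta,n^\theta)(t,x)=\Phi(t,\theta+\omega x)$.

(3) We repeat the proof of Lemma~\ref{diff} with $\|\cdot\|_R$ replaced by
$$
|g|_R=\Big(\int_\R\frac{|g(x)|^2}{1+x^2/R^2}\,dx\Big)^{1/2}.
$$
The translation by $h$ has norm at most $C(1+|h|)$ for $|\cdot|_R$, uniformly in $R\geq1$. Hence $S$, $\p_xS$, $\p_x^2S$ and the translations by at most $T$ are uniformly bounded. Moreover $|\delta\psi|_R\leq C\ep_2$ and $R^{-1}|U_x|_R\leq CR^{-1/2}$. The same computation gives
$$
|U(t)|_R+|N(t)|_R\leq C(\ep_2+R^{-1/2}),
$$
and we let $R\to\infty$ by monotone convergence.
\end{proof}

\end{document}
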